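# Sharp constants and arbitrary radial weights in the infinitesimal Carleson property

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $\varphi:\mathbb D\to\mathbb D$ be holomorphic, let $|\xi|=1$, and put $d=|\xi-\varphi(0)|$. The round and square Carleson windows are
$$S(\xi,h)=\{w\in\overline{\mathbb D}:|w-\xi|\le h\},\qquad W(\xi,h)=\{w\in\overline{\mathbb D}:|w|\ge1-h,\ |\arg(w\bar\xi)|\le h\}.$$
For $\alpha>-1$ let $dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$, where $A$ is normalized area. Let $A_{-1}$ be normalized arc length on the circle; in that case $\varphi$ stands for its radial limits.

**Previous results.** The infinitesimal Carleson property states that, for $0<\varepsilon<1$ and small $h$,
$$A_\alpha\{\varphi\in S(\xi,\varepsilon h)\}\le B\,\varepsilon^{\alpha+2}A_\alpha\{\varphi\in S(\xi,h)\},\tag{1}$$
with $B$ depending only on $\alpha$. Lefèvre, Li, Queffélec and Rodríguez-Piazza proved it for $\alpha=-1$ [1, Theorem 4.19] and for $\alpha=0$ [2, Theorem 3.1]. Li, Queffélec and Rodríguez-Piazza [3, Theorem 1.1] proved it for all $\alpha>-1$. They state it for $W$ and prove it for $S$; the two forms are equivalent up to constants depending on $\alpha$. Their constant is unspecified, and their proof produces a factor $(16/\pi)^{\alpha+2}$.

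I know of no determination of the best constant for any $\alpha$, and of no extension to general weights. For doubling weights, the ordinary Carleson property of pull-back measures is known [5] and is used in recent work [6]. It does not compare the pull-back measures of two windows.

**New results.** The first gives explicit constants on the whole range $h<d$.

**Theorem 1.** *For $0<h<d$ and $0<\varepsilon<1$, inequality (1) holds with*
$$B=\Big(\frac{d+h}{d-h}\Big)^{\alpha+2}\ \ (\alpha\ge0),\qquad B=4\Big(\frac{d+h}{d-h}\Big)^{2}\ \ (-1<\alpha<0),\qquad B=4\ \ (\alpha=-1).$$
*Moreover, for $\alpha\ge0$ the function*
$$h\longmapsto \frac1{h^{\alpha+2}}\int_{\{\varphi\in S(\xi,h)\}}\Big(\log\frac1{|z|}\Big)^\alpha\frac{dA(z)}{|z|^2}$$
*is nondecreasing on $(0,d)$.*

Define the best constant $C_\alpha$ as the infimum of those $B$ for which there is $h_0>0$ such that (1) holds for all $\varphi$ with $\varphi(0)=0$, all $\xi$, all $\varepsilon\in(0,1)$ and all $h\le h_0$.

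**Theorem 2.** *For every $\alpha\ge0$, $C_\alpha=1$. For $-1<\alpha<0$, $1<C_\alpha\le4$. Finally, $C_{-1}=\lim_{\alpha\downarrow-1}C_\alpha=4$.*

Now let $\omega$ be any finite positive rotation-invariant Borel measure on $\mathbb D$. No density or doubling condition is assumed. Put $\hat\omega(t)=\omega\{|z|\ge1-t\}$ and
$$\kappa_\omega(\varepsilon,\delta)=\sup_{0<t\le\delta}\frac{\hat\omega(\varepsilon t)}{\hat\omega(t)}\quad(0<\varepsilon<1),\qquad \kappa_\omega(\varepsilon,\delta)=1\quad(\varepsilon\ge1),$$
with $0/0=0$.

**Theorem 3.** *There are absolute constants $C,c>0$ such that, for all $\omega,\varphi,\xi$, all $0<h\le cd$ and all $0<\varepsilon<1$,*
$$\omega\{\varphi\in W(\xi,\varepsilon h)\}\le C\varepsilon\,\kappa_\omega\Big(\big(1+\tfrac{Ch}{d}\big)\varepsilon,\ \tfrac{3h}{d}\Big)\,\omega\{\varphi\in W(\xi,h)\}.$$

Since $\omega(W(\xi,t))=t\hat\omega(t)/\pi$, the quantity $\varepsilon\kappa_\omega(\varepsilon,\delta)$ is exactly the best factor for the identity map on windows of size at most $\delta$. This leads to a characterization.

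**Corollary 4.** *Let $q\ge1$, $K\ge1$ and $0<t_0<1$. Suppose that*
$$\omega(W(1,\varepsilon t))\le K\varepsilon^q\,\omega(W(1,t))\qquad(0<\varepsilon<1,\ 0<t\le t_0).$$
*Then, with absolute constants $C',c'$, every self-map $\varphi$ satisfies*
$$\omega\{\varphi\in W(\xi,\varepsilon h)\}\le C'K\varepsilon^q\,\omega\{\varphi\in W(\xi,h)\}\qquad\big(0<\varepsilon<1,\ h\le c'd\min(t_0,1/q)\big).$$
*Thus a radial measure has the infinitesimal Carleson property of order $q$ for all self-maps if and only if it has it for the identity.*

Indeed, the hypothesis gives $\kappa_\omega(\varepsilon,t_0)\le K\varepsilon^{q-1}$ for all $\varepsilon>0$, and $(1+Ch/d)^{q-1}\le e$ in the stated range.

For $A_\alpha$ we have $\hat\omega(t)=(2t-t^2)^{\alpha+1}$, so we may take $q=\alpha+2$, $t_0=1/q$ and $K=e$. Hence the theorem of [3], for square windows, holds with a constant independent of $\alpha$. Also, every radial measure admits $q=1$, and the non-doubling weight $e^{-1/(1-|z|)}$ admits every $q$.

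I do not determine the exact value of $C_\alpha$ for $-1<\alpha<0$, or the best constant for square windows.

**Methods.** The exponential change of variable comes from [3]. The covering argument in Section 6 is related to the Calderón–Zygmund decomposition used there. Green's formula with subharmonic test functions was applied to pull-back measures in [4]. Monotonicity theorems for other area functionals of holomorphic maps appear in [7, 8, 9]. The proofs below use only classical facts.

## 2. Notation

Write $\Pi=\{\zeta=x+iy:x>0\}$, $T(z)=(1-z)/(1+z)$ and $p=\alpha+2$. Put $d\mu_\alpha=(\alpha+1)x^\alpha dx\,dy$ for $\alpha>-1$, and let $\mu_{-1}$ be length on the imaginary axis.

Let $\mathcal P$ be the class of functions $G(\zeta)=g(e^{-\zeta})$, where $g:\mathbb D\to\Pi$ is holomorphic and nonconstant. Put $G(\infty)=g(0)$. For such $G$, all sets and integrals are taken modulo the period $2\pi i$. The level sets of $|G|$ have zero area. Constant maps $\varphi$ are trivial in Theorems 1 and 3, and we ignore them.

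The Schwarz–Pick lemma gives
$$|k|\le1,\qquad\text{where } k=\frac{x\,G'}{\operatorname{Re}G}.\tag{2}$$
It also gives $|g'/g|\le2/(1-|z|^2)$, and hence
$$|G(x+iy)|\ge|G(\infty)|\tanh(x/2).\tag{3}$$
Therefore $M(t)=\mu_\alpha\{|G|\le t\}$ is finite for $t<|G(\infty)|$.

## 3. An exact monotonicity formula

**Proposition 5.** *Let $\alpha>-1$, $G\in\mathcal P$ and $0<a<b<|G(\infty)|$. Then*
$$\frac{M(b)}{b^p}-\frac{M(a)}{a^p}=\iint_{a<|G|<b}\frac{|1-k|^2+\alpha(1-\operatorname{Re}k)}{|G|^p}\,x^\alpha\,dx\,dy.$$
*In particular, by (2), $M(t)/t^p$ is nondecreasing on $(0,|G(\infty)|)$ when $\alpha\ge0$.*

*Proof.* Write $\log G=\ell+i\theta$ with $|\theta|<\pi/2$. Then $k=x(\ell_x+i\theta_x)(1+i\tan\theta)$, so
$$\operatorname{Re}k=x(\ell_x-\theta_x\tan\theta),\qquad |k|=\frac{x|\nabla\theta|}{\cos\theta}.$$
Let $\psi$ be smooth on $\mathbb R$, with $\psi$ and $\psi'$ bounded, and vanishing on $[\log b',\infty)$ for some $b'<|G(\infty)|$. Consider the vector field
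$$V=p\,x^{p-1}\psi(\ell)\,(1,0)-x^p\,\psi'(\ell)\tan\theta\;\nabla\theta .$$
Since $\Delta\theta=0$ and $\nabla\ell\cdot\nabla\theta=0$,
$$\operatorname{div}V=x^\alpha\big[p(p-1)\psi(\ell)+\psi'(\ell)\,(p\operatorname{Re}k-|k|^2)\big].$$
By (3), $V=0$ for large $x$. By (2), $|V|=O(x^{p-1})$ uniformly as $x\to0$, and $p>1$. The divergence theorem on the cylinder gives
$$\iint\big[p(p-1)\psi(\ell)+\psi'(\ell)(p\operatorname{Re}k-|k|^2)\big]x^\alpha\,dx\,dy=0.$$

By mollification and dominated convergence, this also holds for the Lipschitz function $\psi(\ell)=\big(\max(e^\ell,a)^{-p}-b^{-p}\big)^+$. Substituting and dividing by $p$, we get
$$\frac{M(a)}{a^p}-\frac{M(b)}{b^p}+\iint_{a<|G|<b}\frac{p-1-p\operatorname{Re}k+|k|^2}{|G|^p}\,x^\alpha\,dx\,dy=0.$$
The numerator equals $|1-k|^2+\alpha(1-\operatorname{Re}k)$. ∎

## 4. The constant 4, and the proof of Theorem 1

**Proposition 6.** *Let $\alpha\ge-1$, $G\in\mathcal P$, $0<h<|G(\infty)|$ and $0<\varepsilon<1$. Then $M(\varepsilon h)\le4\varepsilon^pM(h)$.*

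*Proof.* First let $\alpha>-1$. Dividing $G$ by $h$, assume $h=1$. Put $\beta=4\varepsilon^p$ and $\lambda=\log(1/\varepsilon)$. We may assume $\beta<1$. We construct a test function in the target variable $w=u+iv=|w|e^{i\theta}\in\Pi$, using the operator
$$\mathcal L=u^2\Delta-p(p-1).$$

*Step 1: a profile.* For the hyperbolic metric $|dw|/u$, the distance $\rho_R(w)$ from $w$ to the geodesic $\{|w|=R\}$ satisfies
$$\sinh\rho_R=\frac{\sinh\big|\log(|w|/R)\big|}{\cos\theta}.\tag{4}$$
Off that geodesic, $u^2\Delta[f(\rho_R)]=f''(\rho_R)+\tanh(\rho_R)f'(\rho_R)$ for smooth $f$. Take
$$f(\rho)=\gamma\int_\rho^\infty\frac{e^{-(p-1)\sigma}}{\cosh\sigma}\,d\sigma,$$
with $\gamma$ chosen so that $f(0)=1$. Then $f'(0)=-\gamma$, and
$$\text{both } -f'(\rho)\text{ and } pf(\rho)\text{ lie in }[\gamma e^{-p\rho},\,2\gamma e^{-p\rho}].\tag{5}$$
Since $f''=-(p-1+\tanh\rho)f'$, we have
$$\mathcal L[f(\rho_R)]=-(p-1)D(\rho_R),\qquad D=f'+pf.$$
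Here $D'=(1-\tanh\rho)f'<0$ and $D(\infty)=0$. So $D$ is positive and decreasing.

*Step 2: a barrier.* On the half-annulus $\varepsilon\le|w|\le1$ put
$$U=f(\rho_\varepsilon)-f(\rho_{1/\varepsilon})+\beta f(\rho_1).$$
There $\rho_\varepsilon\le\rho_{1/\varepsilon}$, with equality on $|w|=1$. Hence $U>0$, $\mathcal LU\le0$, and $U=\beta$ on $|w|=1$.

A path from $|w|=\varepsilon$ to $|w|=1/\varepsilon$ crosses $|w|=1$, so $\rho_{1/\varepsilon}\ge\rho_1+\lambda$ on $|w|=\varepsilon$. By (5), $f(\rho_{1/\varepsilon})\le2\varepsilon^pf(\rho_1)$ there. Thus
$$U>1\quad\text{on }|w|=\varepsilon.\tag{6}$$
On $|w|=1$ write $\rho=\rho_\varepsilon\ge\lambda$. By (4) and (5), the radial derivative from the inside satisfies
$$\cos\theta\;\partial_rU=2f'(\rho)\frac{\cosh\lambda}{\cosh\rho}+\beta\gamma\ge-4\gamma\varepsilon^p+\beta\gamma=0.\tag{7}$$

*Step 3: the test function.* Let $U_0=\min(U,1)$ on $\varepsilon<|w|\le1$, and $U_0=0$ elsewhere in $\Pi$. Put
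$$s=\beta\,\mathbf 1_{\{|w|\le1\}}-\mathbf 1_{\{|w|\le\varepsilon\}}-U_0 .$$
Then $s$ is continuous on $\Pi$ and vanishes for $|w|\ge1$. We claim that, as distributions on $\Pi$,
$$\Delta s\ge-p(p-1)\,U_0/u^2.\tag{8}$$
In the open half-annulus, Kato's inequality gives
$$\Delta\min(U,1)\le\mathbf 1_{\{U<1\}}\Delta U\le p(p-1)U_0/u^2.$$
By (6), $s$ is constant on a neighbourhood of $\{|w|\le\varepsilon\}$ in $\Pi$. Near $|w|=1$, it equals $\beta-U$ inside and $0$ outside. So the part of $\Delta s$ carried by this arc has density $\partial_rU$, which is nonnegative by (7). This proves (8).

*Step 4: Green's formula.* Replacing $G$ by $G(\cdot+\delta)$ and letting $\delta\to0$ at the end, we may assume that $G$ is holomorphic up to $x=0$ and has relatively compact range in $\Pi$. The limit is justified by (3) and dominated convergence.

Let $s_j$ be standard mollifications of $s$. For large $j$, the functions $s_j\circ G$ vanish for $x$ beyond a fixed bound. Since $p>1$, Green's formula has no boundary terms at $x=0$, and
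$$p(p-1)\iint s_j(G)\,x^\alpha dx\,dy=\iint x^p|G'|^2(\Delta s_j)(G)\,dx\,dy.$$
Insert the mollified form of (8) and let $j\to\infty$. The function $U_0$ is continuous off two arcs, whose preimages have zero area. Bounded convergence and (2) give
$$\int s(G)\,d\mu_\alpha\ge-\int|k|^2U_0(G)\,d\mu_\alpha\ge-\int U_0(G)\,d\mu_\alpha .$$
By the definition of $s$, this says $\beta M(1)-M(\varepsilon)\ge0$.

*Step 5: the case $\alpha=-1$.* For all but countably many $t<|G(\infty)|$, the set $\{y:|G(iy)|=t\}$ is null. For these $t$, the length of $\{y:|G(x+iy)|\le t\}$ tends to $\mu_{-1}\{|G|\le t\}$ as $x\to0$, and it vanishes for large $x$. Hence $\mu_\alpha\{|G|\le t\}\to\mu_{-1}\{|G|\le t\}$ as $\alpha\downarrow-1$. The inequality passes to the limit when $h$ and $\varepsilon h$ are such values. It then holds in general by right continuity of $M$. ∎

**Proof of Theorem 1.** Take $G(\zeta)=1-\bar\xi\varphi(e^{-\zeta})$. Then $|G(\infty)|=d$, and $\{|G|\le h\}$ corresponds to $\{\varphi\in S(\xi,h)\}$. The monotonicity statement is Proposition 5, and the case $\alpha=-1$ is Proposition 6.

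For $\alpha>-1$, the substitution $z=e^{-\zeta}$ gives
$$dA_\alpha=\frac{2^\alpha}{\pi}\,m(x)\,d\mu_\alpha,\qquad m(x)=\Big(\frac{1-e^{-2x}}{2x}\Big)^\alpha e^{-2x}.$$
Since $e^{-x}\le(1-e^{-2x})/(2x)\le1$, we have $e^{-(2+\max(\alpha,0))x}\le m(x)\le1$. By (3), $e^{x}\le(d+h)/(d-h)$ on $\{|G|\le h\}$. Now apply Proposition 5 if $\alpha\ge0$, and Proposition 6 if $\alpha<0$. ∎

## 5. Proof of Theorem 2

The upper bounds follow from Theorem 1, with $d=1$ and $h\to0$. For the lower bounds we transplant examples from the half-plane. In this section functions are not periodic, and $\mu_\alpha$ is taken on all of $\overline\Pi$.

**Lemma 7.** *Let $G:\Pi\to\Pi$ be holomorphic, continuous on $\overline\Pi$ and real on $(0,\infty)$, with $G(\zeta)\to\infty$ as $\zeta\to\infty$. For $\alpha\ge-1$ and $0<a<b$,*
$$\mu_\alpha\{|G|\le a\}\le C_\alpha\,(a/b)^p\,\mu_\alpha\{|G|\le b\}.$$

*Proof.* For large $R$ put $N=G(R)$ and $\varphi_R(z)=T\big(G(RT(z))/N\big)$. This is a self-map of $\mathbb D$ fixing $0$. In the variable $\zeta=RT(z)$,
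$$|1-\varphi_R|=\frac{2|G|}{|N+G|}.$$
Take $h=2b/N$ and $\varepsilon=a/b$. Then
$$\{|G|\le a\}\subset\{\varphi_R\in S(1,\varepsilon h)\},\qquad \{\varphi_R\in S(1,h)\}\subset\Big\{|G|\le\frac b{1-b/N}\Big\}.$$
In the same variable, $A_\alpha$ is a constant multiple of $|1+\zeta/R|^{-2p}\mu_\alpha$. The sublevel sets of $|G|$ are compact, and $h\to0$ as $R\to\infty$. Apply (1) with any $B>C_\alpha$, and let $R\to\infty$. ∎

**First example.** Let $K$ be the conformal map of $\Pi$ onto $\Pi\setminus\overline{\mathbb D}$ whose inverse is $w\mapsto w-1/w$. For $r>1$, the set $\{|K|\le r\}$ is a half-ellipse with semi-axes $r-1/r$ in the $x$ direction and $r+1/r$ in the $y$ direction. Its $\mu_\alpha$-measure is a constant multiple of $(r-1/r)^{\alpha+1}(r+1/r)$. Lemma 7, with $b\to\infty$, gives
$$C_\alpha\ge(1-a^{-2})^{\alpha+1}(1+a^{-2})=1-\alpha a^{-2}+O(a^{-4})\qquad(a\to\infty).$$
Thus $C_\alpha\ge1$ always, and $C_\alpha>1$ when $\alpha<0$.

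**Second example.** Let $J(\zeta)=1/K(1/\zeta)$. Then $|J|\le1$, and $J(\zeta)\sim\zeta$ at $0$. For real $v$ with $|v|\ge1/2$, we have $|J(iv)|=1$ and $\operatorname{Im}J(iv)=1/(2v)$. For small $\delta>0$ put
$$G(\zeta)=J\big(\delta K(\zeta/\delta)\big)+\delta\zeta .$$
This function satisfies the hypotheses of Lemma 7.

If $|y|\le2\delta$, then $|K(iy/\delta)|=1$. So $|G(iy)|<a$ on this interval, for some $a=(1+o(1))\delta$ as $\delta\to0$.

If $|y|\ge\frac12+2\delta^2$, then $\delta K(iy/\delta)=iv$, where $y=v+\delta^2/v$ and $|v|\ge1/2$. Since $v$ and $y$ have the same sign, $|G(iy)|>1$.

Therefore
$$\mu_{-1}\{|G|<a\}\ge4\delta,\qquad\mu_{-1}\{|G|\le1\}\le1+4\delta^2.$$
The first set is open in $\overline\Pi$, the second is compact, and $\mu_\alpha\to\mu_{-1}$ vaguely as $\alpha\downarrow-1$. By Lemma 7 with $b=1$, both $C_{-1}$ and $\liminf_{\alpha\downarrow-1}C_\alpha$ are at least $4\delta/\big(a(1+4\delta^2)\big)$. This tends to $4$ as $\delta\to0$. ∎

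## 6. Arbitrary radial measures

Put $Q(t)=\{u+iv:0<u\le t,\ |v|\le t\}$.

**Lemma 8.** *Let $F=u+iv:\Pi\to\Pi$ be holomorphic, and let $x>0$.*

*(a) If $F(x+iy)\in Q(t)$ and $\lambda\ge1$, then $F(\lambda x+iy)\in Q(\lambda t)$.*

*(b) Suppose $F(x+iy)\in Q(\varepsilon)$, $\varepsilon\le1/4$, $2x\le x'\le x/\varepsilon$ and $|\sigma|\le x'/2$. Then at least one of the two values $F(x'+i(y\pm\sigma))$ lies in $Q(1)$.*

*(c) For $b,\lambda>0$,*
$$\frac1\pi\int_{\{\tau\in\mathbb R:\,|F(x+i\tau)|\ge\lambda\}}\frac{b\,d\tau}{b^2+(\tau-y)^2}\le\frac{2|F(x+b+iy)|}{\lambda}.$$

*Proof.* (a) By Schwarz–Pick, $|F'(s+iy)|\le u(s+iy)/s$. So $u(s+iy)/s$ is nonincreasing in $s$, and $|F'(s+iy)|\le t/x$ for $s\ge x$. Hence $|F(\lambda x+iy)-F(x+iy)|\le(\lambda-1)t$.

(b) Assume $y=0$. The Herglotz representation reads
$$\frac{u(s+i\sigma)}{s}=a+\int\frac{dn(\tau)}{s^2+(\tau-\sigma)^2},\qquad a\ge0,\ n\ge0 .$$
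With $P=x'^2+\tau^2+\sigma^2\ge\tau^2$, we have
$$\frac12\sum_\pm\frac1{x'^2+(\tau\pm\sigma)^2}=\frac1{P-4\tau^2\sigma^2/P}\le\frac1{x'^2-3\sigma^2+\tau^2}\le\frac1{x^2+\tau^2}.$$
So the mean of the two numbers $u(x'\pm i\sigma)$ is at most $x'u(x)/x\le1$.

The hyperbolic distance $\rho$ from $x$ to $x'\pm i\sigma$ satisfies
$$\cosh\rho=\frac{x^2+x'^2+\sigma^2}{2xx'}\le\frac3{4\varepsilon}.$$
By Schwarz–Pick, $|v(x'\pm i\sigma)-v(x)|\le u(x)\sinh\rho\le3/4$. Thus $|v(x'\pm i\sigma)|\le1$ for both signs.

(c) This is the classical proof of Kolmogorov's weak-type inequality. The function $\operatorname{Re}\frac F{F+\lambda}$ is bounded, positive and harmonic. It is at most $|F|/\lambda$, and it is at least $1/2$ where $|F|\ge\lambda$. Apply the Poisson formula in $\{\operatorname{Re}\zeta>x\}$. ∎

For $G\in\mathcal P$, let
$$E(x,t)=\{y\in\mathbb R/2\pi\mathbb Z:G(x+iy)\in Q(t)\},$$
and let $L(x,t)$ be the length of this compact set. The next estimate compares individual circles and involves no weight.

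**Proposition 9.** *Let $G\in\mathcal P$, $|G(\infty)|>1$, $0<\varepsilon\le1/50$ and $0<x'\le x/\varepsilon$. Then*
$$L(x,\varepsilon)\le4000\,\varepsilon\,L(x',1).$$

*Proof.* Fix $y\in E(x,\varepsilon)$. Since $|G(x+iy)|<1/8$, there is $t>x$ with $|G(t+iy)|=1/8$. By (3), $t<1/2$. By Lemma 8(a), $1/8\le\sqrt2\,\varepsilon t/x$. Hence $x'\le x/\varepsilon\le12t$ and $x\le t/4$.

We claim that some arc $I=(y-r,y+r)$ with $t/4\le r\le6t<\pi$ satisfies
$$|E(x',1)\cap I|\ge r/3.\tag{9}$$

If $x'>t/2$, then $x'\ge2x$. Take $r=x'/2$ and apply Lemma 8(b).

If $x'\le t/2$, take $r=t$, and apply Lemma 8(c) to $G$ on the line $\operatorname{Re}\zeta=x'$, with $b=t-x'$ and $\lambda=1$. The interval $(y-b,y+b)$ has Poisson mass $1/2$, while the set where $|G|\ge1$ has mass at most $1/4$. The kernel is at most $1/(\pi b)$. So the part of this interval where $|G|<1$ has length at least $\pi b/4\ge t/3$. This proves (9).

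Next apply Lemma 8(c) to $1/G$ on the line $\operatorname{Re}\zeta=x$, with $b=t-x$ and $\lambda=1/(\sqrt2\varepsilon)$. Since $1/4\le r/b\le8$, the kernel is at least $1/(9\pi r)$ on $I$. With (9), this gives
$$|E(x,\varepsilon)\cap I|\le9\pi r\cdot16\sqrt2\,\varepsilon\le2000\,\varepsilon\,|E(x',1)\cap I|.$$
Choose a minimal finite cover of $E(x,\varepsilon)$ by these arcs. No point lies in more than two of them. Summing proves the proposition. ∎

**Proposition 10.** *Let $G\in\mathcal P$ with $|G(\infty)|>1$, and suppose that $E(x,1)=\emptyset$ for $x>X$. Let $0<\varepsilon<1$ and $0\le\kappa\le1$. Let $\nu$ be a finite positive measure on $(0,\infty)$ such that $\nu(0,\varepsilon x]\le\kappa\,\nu(0,x]$ for $0<x\le X$. Then*
$$\int L(x,\varepsilon)\,d\nu(x)\le4000\,\varepsilon\kappa\int L(x,1)\,d\nu(x).$$

*Proof.* Suppose first that $\varepsilon\le1/50$. For $\lambda>0$ put
$$Y=\{x:L(x,\varepsilon)>4000\,\varepsilon\lambda\},\qquad Z=\{x:L(x,1)>\lambda\}.$$
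If $x\in Y$, Proposition 9 gives $(0,x/\varepsilon]\subset Z$. In particular $x/\varepsilon\le X$, so $\nu(0,x]\le\kappa\nu(Z)$. Taking the supremum over $x\in Y$ gives $\nu(Y)\le\kappa\nu(Z)$. Now integrate in $\lambda$.

Suppose next that $\varepsilon>1/50$. Fix $y$ and put
$$Y=\{x:y\in E(x,\varepsilon)\}\subset Z=\{x:y\in E(x,1)\}.$$
If $Y$ is nonempty, it has a largest element $x_*$. By Lemma 8(a), $(x_*,x_*/\varepsilon]\subset Z\setminus Y$, and so $x_*/\varepsilon\le X$. The hypothesis on $\nu$ gives
$$(1-\kappa)\nu(Y)\le(1-\kappa)\,\nu(0,x_*]\le\kappa\,\nu(x_*,x_*/\varepsilon]\le\kappa\big(\nu(Z)-\nu(Y)\big).$$
Thus $\nu(Y)\le\kappa\nu(Z)\le50\,\varepsilon\kappa\,\nu(Z)$. Now integrate in $y$. ∎

**Proof of Theorem 3.** Assume $\xi=1$. Put $\eta=h/d$, so that $h\le2\eta$. Throughout, $\eta$ is smaller than a suitable absolute constant.

For $w=e^{-a-ib}$,
$$2T(w)=2\,\frac{\sinh a+i\sin b}{\cosh a+\cos b}.$$
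So, near $w=1$, the numbers $\operatorname{Re}2T(w)$ and $|\operatorname{Im}2T(w)|$ equal $1-|w|$ and $|\arg w|$ respectively, up to factors $1+O(|1-w|)$. Hence there is an absolute constant $c_1$ such that, for $w\in\mathbb D$,
$$w\in W(1,\varepsilon h)\ \Rightarrow\ 2T(w)\in Q\big((1+c_1h)\varepsilon h\big),\qquad 2T(w)\in Q\big((1-c_1h)h\big)\ \Rightarrow\ w\in W(1,h).$$
Set
$$G(\zeta)=\frac{2T(\varphi(e^{-\zeta}))}{(1-c_1h)h},\qquad\varepsilon'=\frac{1+c_1h}{1-c_1h}\,\varepsilon .$$
In the coordinate $z=e^{-\zeta}$, the restriction of $\omega$ to $\mathbb D\setminus\{0\}$ has the form $d\nu(x)\,dy$, with $2\pi\nu(0,x]=\hat\omega(1-e^{-x})$. The origin plays no role, because $\varphi(0)\notin W(1,h)$. Therefore
$$\omega\{\varphi\in W(1,\varepsilon h)\}\le\int L(x,\varepsilon')\,d\nu,\qquad\int L(x,1)\,d\nu\le\omega\{\varphi\in W(1,h)\}.\tag{10}$$
Since $|G(\infty)|\ge1/\eta$, inequality (3) shows that $E(x,1)=\emptyset$ for $x>3\eta$.

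Choose an absolute constant $C\ge8000$ such that $\varepsilon'':=(1+C\eta)\varepsilon\ge e^{3\eta}\varepsilon'$, and require $C\eta\le1$. If $\varepsilon''\ge1$, then $\varepsilon\ge1/2$ and $\kappa_\omega(\varepsilon'',3\eta)=1$, so the theorem is trivial.

Otherwise, for $0<x\le3\eta$,
$$1-e^{-\varepsilon'x}\le\varepsilon'x\le\varepsilon'e^x(1-e^{-x})\le\varepsilon''(1-e^{-x}).$$
Hence $\nu(0,\varepsilon'x]\le\kappa_\omega(\varepsilon'',3\eta)\,\nu(0,x]$. Apply Proposition 10 with $\varepsilon'$ in place of $\varepsilon$ and $X=3\eta$. Since $\varepsilon'\le2\varepsilon$, the theorem follows from (10). ∎
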